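\documentclass[12pt,prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{How much energy can $n$ collisions extract from a black hole?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cascades of collisions and decays of neutral test particles sent
from infinity towards a rotating black hole. The reactions may occur anywhere
outside the horizon and involve any number of particles, and the motion need
not be equatorial. For a generic axially symmetric black hole with a simple
(nonextremal) or double (extremal) horizon, we prove that the efficiency of a
cascade with $n$ generations is at most $C^{n}$, where $C$ depends on the
metric only. This excludes the super-Penrose process for every fixed number
of collisions. For all Kerr and Kerr--Newman black holes one can take
$C=(2+\sqrt{3})^{2}\approx 13.93$. For the extremal Kerr metric this bound is
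the exact supremum for every $n$. The condition on the horizon cannot be
dropped: near a regular triple horizon, one collision of two photons with
fixed energies can send an arbitrarily energetic photon to infinity.
\end{abstract}

\maketitle

\section{Introduction}

Two particles that meet close to an extremal horizon can have an arbitrarily
large energy in their centre of mass frame \cite{ban}. Much less is available
to a distant observer. The relevant quantity is the efficiency
$\eta =E_{out}/E_{in}$, the ratio of the Killing energy that reaches infinity
to the total energy supplied. For two ingoing particles it is modest
\cite{p,j,z}. Schnittman found that it rises to about $13.92$ in the extremal
Kerr metric if one particle bounces before the collision \cite{shnit}. The
value $(2+\sqrt{3})^{2}$ for this scenario was then obtained analytically
\cite{pir152,pn,hom}, and the scenario was extended to ``dirty'' black holes
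in \cite{max}. Schnittman also observed that the scattering can be repeated,
with a gain of about an order of magnitude each time \cite{shnit,rev}.

If an outgoing particle without fine-tuning is available near the horizon, a
single collision already has unbounded efficiency \cite{card}. This is the
super-Penrose process. The difficulty lies in preparing such a particle. One
preliminary collision with finite parameters cannot do it \cite{pir15,epl1}.
In Ref.~\cite{zas}, Zaslavskii excluded several further possibilities for
equatorial motion around generic extremal black holes, among them the
``fractional'' particles intermediate between fine-tuned and usual ones. These
arguments treat one or two collisions case by case. Arbitrary sequences were
considered recently by Chen, Wang and Shao \cite{cws}. They proved that in
the nonextremal Kerr metric $\eta >1$ is possible if and only if
$a/M>1/\sqrt{2}$, and they left open the maximum efficiency above this
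threshold.

Three questions therefore remain. (i) Can a longer preparation, possibly with
many particles and off the equatorial plane, lead to the super-Penrose
process? (ii) If not, what is the largest efficiency of $n$ successive
collisions? (iii) Does the answer depend on the type of the horizon?

We address them in this order. For a cascade with at most $n$ generations of
reactions around a generic nonextremal or extremal black hole, we show in
Sec.~\ref{gen} that
\begin{equation}
\eta \leq C^{n},  \label{main1}
\end{equation}
with a constant $C$ fixed by the metric. For every Kerr or Kerr--Newman black
hole, we show in Sec.~\ref{kn} that
\begin{equation}
\eta \leq (2+\sqrt{3})^{2n}.  \label{main2}
\end{equation}
In Sec.~\ref{sharp} we check that a version of Schnittman's scenario comes
arbitrarily close to (\ref{main2}) for each $n$, so that no other cascade can
do better. In Sec.~\ref{triple} we show that (\ref{main1}) can fail for a
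triple horizon, even for $n=1$.

As in Ref.~\cite{cws}, we use a nonnegative function linear in the momentum,
whose sum is conserved in reactions. The function of Ref.~\cite{cws} never
increases along geodesics, which is why it applies only when no energy can be
extracted. Our functions can increase, and the main task is to bound their
growth uniformly over all geodesics. Particles are neutral and spinless,
backreaction is neglected, and $G=c=1$.

\section{Basic equations}

\subsection{Metric and geodesics}

The metric has the form
\begin{equation}
ds^{2}=-N^{2}dt^{2}+g_{\phi }(d\phi -\omega dt)^{2}+\frac{dr^{2}}{A}
+g_{\theta }d\theta ^{2},  \label{met}
\end{equation}
with coefficients depending on $r$ and $\theta $. The horizon is at $r=r_{+}$.
We put $x=r-r_{+}$ and $h=N\sqrt{A}$, and make the following assumptions, with
$k=1$ for a nonextremal horizon and $k=2$ for an extremal one.

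The functions $N^{2}/x^{k}$, $A/x^{k}$, $g_{\theta }$ and
$g_{\phi }/\sin ^{2}\theta $ are smooth and positive for all $x\geq 0$, and
$\omega $ is smooth there. At infinity, $\omega \rightarrow 0$ and
$\omega \sqrt{g_{\phi }}/N\rightarrow 0$ uniformly in $\theta $. Near the
horizon,
\begin{equation}
\partial _{\theta }\omega =O(x^{k}),\qquad \partial _{\theta }\ln h=O(x).
\label{reg}
\end{equation}
For $k=1$, Eq.~(\ref{reg}) says that the angular velocity $\omega _{H}$ and
the surface gravity are constant. For $k=2$, it says that $\omega $,
$\partial _{r}\omega $ and $h/x^{2}$ are constant on the horizon. The
Kerr--Newman metric satisfies these conditions; see \cite{dirty} for a general
discussion of regular horizons. We use no field equations and do not assume
that the geodesic equations are separable.

A particle of mass $m\geq 0$ has conserved $E=-p_{t}$ and $L=p_{\phi }$. Let
\begin{equation}
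X=E-\omega L,\qquad Z=hp_{r},\qquad
\delta ^{2}=m^{2}+\frac{L^{2}}{g_{\phi }}+\frac{p_{\theta }^{2}}{g_{\theta }}.
\end{equation}
Thus $Z$ is positive for outgoing motion and negative for ingoing motion. The
mass shell and the forward-in-time condition give
\begin{equation}
X^{2}=Z^{2}+N^{2}\delta ^{2},\qquad X>0.  \label{shell}
\end{equation}

\subsection{Cascades}

A cascade is a finite set of reactions at points outside the horizon. Each
reaction turns finitely many particles into finitely many others and conserves
the total four-momentum. Decays are included. Between reactions, particles
follow future-directed timelike or null geodesics in the exterior. Every
particle that enters a reaction either comes from infinity or is a product of
an earlier reaction. The total energy of the particles coming from infinity is
$E_{in}$, and that of the products escaping to infinity is $E_{out}$.

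Consider chains of reactions in which each member consumes a product of the
previous one. The generation of a reaction is the number of members in the
longest chain that ends with it. We suppose that no generation exceeds $n$.
This holds if there are $n$ reactions in all, but it also allows any number of
reactions in parallel.

Suppose that a function $H$ of position and momentum is linear in the
momentum and nonnegative for all particles. Suppose also that, for some
$C\geq 1$,

(a) $H\leq CE$ along every geodesic that comes from infinity;

(b) $H_{f}\leq CH_{i}$ for every geodesic segment outside the horizon;

(c) $H\geq E$ along every geodesic that escapes to infinity.

\noindent Here and below, the subscripts $i$ and $f$ denote the earlier and
the later end of a segment. We claim that then $\eta \leq C^{n}$.

By linearity, the sum of $H$ is the same before and after each reaction.
Multiply this equality by $C^{-j}$, where $j$ is the generation of the
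reaction, and add over all reactions. An intermediate particle is created in
some generation $j$ and consumed in a generation $l\geq j+1$, so (b) gives
$C^{-l}H_{f}\leq C^{-j}H_{i}$. Removing these particles from both sides, we
obtain
\begin{equation}
\sum_{\text{final}}C^{-j}H\leq \sum_{\text{initial}}C^{-j}H,
\end{equation}
where each term is evaluated at the reaction that creates or consumes the
particle. By (a), the right side is at most $E_{in}$. By (c) and $H\geq 0$,
the left side is at least $C^{-n}E_{out}$. This proves the claim.

The problem is thus reduced to a question about single geodesics.

\section{Generic black holes}
\label{gen}

The combination $X+Z$ appears in the near-horizon analysis of the radial
momentum in Refs.~\cite{j,z,zas}. We follow it along the whole trajectory. Let
\begin{equation}
w=\frac{X+Z}{x},\qquad Q=X+w,\qquad 0\leq w\leq \frac{2X}{x}.
\end{equation}
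The function $Q$ is positive and linear in the momentum. We will prove that
\begin{equation}
Q_{f}\leq c_{0}Q_{i}  \label{growth}
\end{equation}
for all segments. In this section, all constants, including those implied by
$O(\cdot )$, depend on the metric only.

\subsection{Evolution near the horizon}

Let a dot denote $d/dt$. The Hamiltonian is $E=\omega L+X$, with $X$ given by
(\ref{shell}). Hamilton's equations yield
\begin{gather}
\dot{r}=\frac{hZ}{X},\qquad
\dot{\theta}=\frac{N^{2}p_{\theta }}{g_{\theta }X},\qquad
\dot{X}=-L(\dot{r}\,\partial _{r}\omega
+\dot{\theta}\,\partial _{\theta }\omega ), \\
\dot{Z}=-hL\,\partial _{r}\omega -\frac{h}{2X}\partial _{r}(N^{2}\delta ^{2})
+Z\dot{\theta}\,\partial _{\theta }\ln h,
\end{gather}
where $\partial _{r}$ is taken at fixed $L$ and $p_{\theta }$. Near the
horizon, $\partial _{r}(N^{2}\delta ^{2})=N^{2}\delta ^{2}[k/x+O(1)]$. Also,
$N^{2}\delta ^{2}=xw(X-Z)\leq 2xwX$. Hence
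\begin{equation}
\frac{X}{h}\dot{w}=-w\left[ \frac{k(X-Z)+2Z}{2x}+O(X+|L|)\right]
+\frac{X\dot{\theta}}{hx}\left( Z\partial _{\theta }\ln h
-L\partial _{\theta }\omega \right) .  \label{wdot}
\end{equation}
Since $|X\dot{\theta}|\leq N^{2}\delta /\sqrt{g_{\theta }}
=O(x^{(k+1)/2}\sqrt{wX})$, Eq.~(\ref{reg}) shows that the last term is
\begin{equation}
O\left( x^{-(k+1)/2}\sqrt{wX}\,(xX+x^{k}|L|)\right) .
\end{equation}
For $w\geq X$ we have $\sqrt{wX}\leq w$, and (\ref{wdot}) becomes
\begin{equation}
\frac{X\dot{w}}{hw}=
\begin{cases}
-w/2+O(X+|L|), & k=1, \\
-(X/x)\left[ 1+O(\sqrt{x})\right] +O(|L|), & k=2.
\end{cases}
\label{damp}
\end{equation}
These estimates are uniform in $\theta $ and extend to the axis by continuity.
For $k=1$ the negative term is the familiar horizon redshift
(cf.~\cite{dr}).

Consequently, there are constants $x_{0}>0$ and $b\geq 1$ such that, for
$x\leq x_{0}$,
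\begin{eqnarray}
\dot{w} &<&0\quad \text{if }k=2,\ w\geq X\text{ and }X/x>b|L|,  \label{d1} \\
\dot{w} &<&0\quad \text{if }w>2b(X+|L|).  \label{d2}
\end{eqnarray}
For $k=2$, the second statement follows from the first because $X/x\geq w/2$.

Put $S=|E|+|L|$. As $\omega $ is bounded, $X=O(S)$ everywhere, and so
$w=O(S)$ for $x\geq x_{0}$. Together with (\ref{d2}), this shows that $w$
decreases whenever it exceeds a fixed multiple of the conserved quantity $S$.
Therefore, on every segment,
\begin{equation}
Q_{f}\leq Q_{i}+c_{1}S.  \label{QS}
\end{equation}

Choose $x_{1}>x_{0}$ so that $|\omega |\sqrt{g_{\phi }}/N\leq 1/2$ for
$x\geq x_{1}$. From $L^{2}\leq g_{\phi }\delta ^{2}$ we obtain
\begin{equation}
L^{2}\leq c_{2}\,wX\,x^{1-k}\qquad \text{for }x\leq x_{1}.  \label{Lb}
\end{equation}
We first consider segments with $x_{i}\leq x_{1}$. They are divided into two
classes by a large constant $\ell $, fixed below.

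\subsection{Moderate angular momentum}

Let $|L|\leq \ell Q_{i}$. Then $E=X+\omega L$ gives $S=O(Q_{i})$, and
(\ref{growth}) follows from (\ref{QS}). For $k=1$, Eq.~(\ref{Lb}) shows that
this is the only case if $\ell ^{2}\geq c_{2}$.

\subsection{Large angular momentum}

Let $k=2$ and $|L|>\ell Q_{i}$. Consider the longest initial part of the
segment on which $Q\leq 4Q_{i}$ and $x\leq x_{1}$. There both $w$ and $X$ are
smaller than $4|L|/\ell $, so (\ref{Lb}) gives
\begin{equation}
x<\frac{16c_{2}}{\ell ^{2}},\qquad
\frac{X}{x}>\frac{\ell |L|}{4c_{2}},\qquad
\frac{X+Z}{X}=\frac{xw}{X}<\frac{16c_{2}}{\ell ^{2}}.  \label{plunge}
\end{equation}
For large enough $\ell $, it follows that $x<x_{0}$, $X/x>b|L|$ and $Z<0$. The
particle moves inward, so $x\leq x_{i}$. Since $\omega -\omega _{H}=O(x)$, we
have
\begin{equation}
|X-X_{i}|=O(x_{i}|L|)=O(X_{i}/\ell ).
\end{equation}
We fix $\ell $ so large that this also ensures $X\leq 3X_{i}/2$.

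By (\ref{d1}), $w$ now decreases whenever $w\geq 3X_{i}/2$. Hence
$Q\leq w_{i}+3X_{i}\leq 3Q_{i}$. Neither $Q=4Q_{i}$ nor $x=x_{1}$ is reached,
so the part under consideration is the whole segment, and
$Q_{f}\leq 3Q_{i}$.

\subsection{Distant region and the resulting bound}

By (\ref{shell}), $|L|\leq X\sqrt{g_{\phi }}/N$. For $x\geq x_{1}$ this gives
$X/2\leq E\leq 3X/2$, so $Q/E$ lies between two positive constants. A segment
with $x_{i}>x_{1}$ either stays in this region or can be cut at its first
arrival at $x_{1}$, after which the previous cases apply. This completes the
proof of (\ref{growth}).

Along a geodesic with $r\rightarrow \infty $ we have $Q\rightarrow E$.
Therefore $H=c_{0}Q$ satisfies (a), (b) and (c) with $C=c_{0}^{2}$.
\emph{This proves (\ref{main1}) for every metric of Sec.~II with $k=1$ or
$k=2$.} No limit was placed on masses, on angular momenta, or on the distance
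of the reactions from the horizon.

\section{Kerr and Kerr--Newman black holes}
\label{kn}

To find the best constant we need exact inequalities. The metric is
\begin{equation}
ds^{2}=-\frac{\Delta }{\Sigma }(dt-a\sin ^{2}\theta \,d\phi )^{2}
+\frac{\sin ^{2}\theta }{\Sigma }\left[ (r^{2}+a^{2})d\phi -a\,dt\right] ^{2}
+\Sigma \left( \frac{dr^{2}}{\Delta }+d\theta ^{2}\right) ,  \label{KN}
\end{equation}
where $\Sigma =r^{2}+a^{2}\cos ^{2}\theta $. In units $M=1$, with charge $e$,
\begin{equation}
\Delta =r^{2}-2r+a^{2}+e^{2}=(r-r_{+})(r-r_{-}),\qquad
a^{2}\leq r_{+}r_{-}\leq 1,\qquad r_{-}\leq 1\leq r_{+}.
\end{equation}
For $a=0$ one can take $H=E$ and $C=1$, so let $a>0$.

A prime will denote the derivative with respect to Mino time \cite{mino}, so
that $r^{\prime }=\Sigma p^{r}$. Put
\begin{equation}
D=a(L-aE),\qquad P=r^{2}E-D.
\end{equation}
Outside the horizon $P>0$, since $P/\sqrt{\Sigma \Delta }$ is the energy in
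Carter's frame. Carter's equations \cite{carter} read
\begin{gather}
r^{\prime 2}=R\equiv P^{2}-\Delta (K+m^{2}r^{2}),\qquad
r^{\prime \prime }=\tfrac{1}{2}\partial _{r}R,  \label{rad} \\
K=p_{\theta }^{2}+\left( \frac{L}{\sin \theta }-aE\sin \theta \right) ^{2}
+a^{2}m^{2}\cos ^{2}\theta =\text{const}.
\end{gather}
If $|L|\geq a|E|$, the second term in $K$ is smallest at the equator. If
$|L|<a|E|$, then $P>0$ forces $E>0$, and $-2a^{2}E<D<0$. Thus
\begin{equation}
K\geq D^{2}/a^{2}\qquad \text{unless }E>0\text{ and }-2E<D<0.  \label{KD}
\end{equation}
Apart from $K\geq 0$, this is all we need to know about the polar motion.

Introduce the nonnegative quantities
\begin{equation}
u=\frac{P+r^{\prime }}{r-r_{-}},\qquad v=\frac{P-r^{\prime }}{r-r_{+}},\qquad
uv=K+m^{2}r^{2}.  \label{uv}
\end{equation}
From (\ref{rad}),
$(P+r^{\prime })^{\prime }=2rE(P+r^{\prime })-(r-1)uv-m^{2}r\Delta $. Using
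$2r^{\prime }=(r-r_{-})u-(r-r_{+})v$, we find
\begin{equation}
2u^{\prime }=u(4rE-u-v)-2m^{2}r(r-r_{+}).  \label{ric}
\end{equation}

Our function is
\begin{equation}
H=y+\lambda z,\qquad y=\frac{P}{r^{2}},\qquad z=\frac{u}{r},\qquad
\lambda =2+\sqrt{3}.  \label{H}
\end{equation}
It is positive and linear in the momentum. We will verify (a), (b) and (c)
with $C=\lambda ^{2}=13.928\ldots $. Note that $\lambda +\lambda ^{-1}=4$.

Write $\mu =r_{-}/r\in (0,1)$ and $q=D/r^{2}=E-y$. Then
\begin{equation}
r^{\prime }=r^{2}[(1-\mu )z-y],\qquad y^{\prime }=2rq[(1-\mu )z-y],\qquad
(1-\mu )z\leq 2y.  \label{ry}
\end{equation}
Dropping the mass term in (\ref{ric}), we obtain
\begin{equation}
2z^{\prime }\leq rz\left[ 4E-(2-\mu )z-\frac{r_{+}v}{r^{2}}\right] .
\end{equation}
We estimate the last term in two ways. First,
\begin{equation*}
\frac{r_{+}v}{r^{2}}=\frac{r_{+}}{r-r_{+}}[2y-(1-\mu )z]
\geq \frac{\mu }{1-\mu }[2y-(1-\mu )z],
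\end{equation*}
which gives
\begin{equation}
z^{\prime }\leq rz\left[ 2E-(1-\mu )z-\frac{\mu y}{1-\mu }\right] .
\label{z1}
\end{equation}
Second, if $K\geq D^{2}/a^{2}$, then $r_{+}uv\geq D^{2}/r_{-}$, which gives
\begin{equation}
2z^{\prime }\leq r\left[ 4Ez-(2-\mu )z^{2}-\frac{q^{2}}{\mu }\right] .
\label{z2}
\end{equation}

\subsection{$D\geq 0$: upper barrier}

In this case $E>0$, $0<y\leq E$, and (\ref{z2}) holds. We show that
$H^{\prime }<0$ whenever $H\geq \lambda ^{2}E$. Rescale the momentum so that
$E=1$. Then $q=1-y$, and the condition on $H$ means
\begin{equation}
z\geq z_{0}\equiv \lambda -y/\lambda \geq 2\sqrt{3}.
\end{equation}

If $r^{\prime }\leq 0$, then $y^{\prime }\leq 0$ and $y/(1-\mu )\geq z$.
Equation (\ref{z1}) gives $z^{\prime }\leq rz(2-z)<0$.

If $r^{\prime }>0$, then $(1-\mu )z>y$. We use (\ref{ry}) and (\ref{z2}),
together with $q^{2}/\mu \geq q^{2}$ and $\lambda z>4q$:
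\begin{eqnarray}
\frac{2H^{\prime }}{r} &\leq &\lambda (4z-z^{2}-q^{2})-4qy
-(1-\mu )z(\lambda z-4q)  \notag \\
&\leq &\lambda \left[ 4z-z^{2}-yz-(1-y)^{2}\right] .
\end{eqnarray}
The last expression decreases with $z$ for $z\geq 2$. At $z=z_{0}$ it equals
$-3y(1+y)<0$.

Thus
\begin{equation}
H_{f}\leq \max (H_{i},\lambda ^{2}E).  \label{up}
\end{equation}
By (\ref{ry}), $\limsup H\leq (1+2\lambda )E<\lambda ^{2}E$ as
$r\rightarrow \infty $. So (\ref{up}) proves (a). It also proves (b) when
$H_{i}\geq E$.

\subsection{$D\geq 0$: lower barrier}

The inequality $H<E$ is equivalent to $z<q/\lambda $, that is, to
$r^{2}z<D/\lambda $. In this region, (\ref{ry}) and (\ref{z2}) give
\begin{eqnarray}
\frac{2(r^{2}z)^{\prime }}{r^{3}} &\leq &4qz+(2-3\mu )z^{2}-\frac{q^{2}}{\mu }
\notag \\
&=&-(\lambda q-z)\left( \frac{q}{\lambda }-z\right)
-(1-\mu )\left( \frac{q^{2}}{\mu }-3z^{2}\right) <0.  \label{low}
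\end{eqnarray}
Hence, once $H<E$, the quantity $r^{2}z$ decreases and $H$ stays below $E$.

Such a particle cannot escape. If it did, it would have $r^{\prime }\geq 0$ at
arbitrarily large radii, and there $r^{2}z\geq r^{2}y=P\rightarrow \infty $.
This proves (c).

It remains to prove (b) for $H_{i}<E$. If $H_{i}\geq E/\lambda ^{2}$, then
$H_{f}<E\leq \lambda ^{2}H_{i}$. Otherwise $y_{i}<E/2$, and $P>0$ implies
$r^{2}>D/E>r_{i}^{2}/2$ on the whole segment. As $r^{2}z$ decreases,
$z\leq 2z_{i}$ throughout.

Now $y$ is an increasing function of $r$. If $r$ is largest at the initial
point, $y_{f}\leq y_{i}$. If it is largest at a later point, then
$r^{\prime }\geq 0$ there, and at that point $y_{f}\leq y\leq z\leq 2z_{i}$.
In both cases
\begin{equation}
H_{f}\leq y_{i}+(2+2\lambda )z_{i}\leq 3H_{i}.
\end{equation}
This completes the case $D\geq 0$.

\subsection{$D<0$: segments that start at $r\leq 4$}

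For $D<0$ we have $H\geq y>E$, so (c) is automatic. If $E\leq 0$, the bracket
in (\ref{z1}) is negative. If $E>0$, it is at most
\begin{equation*}
(1-\mu )\left[ \frac{2-3\mu }{(1-\mu )^{2}}E-z\right]
\leq (1-\mu )\left( \frac{9}{4}E-z\right) ,
\end{equation*}
because $9(1-\mu )^{2}-4(2-3\mu )=(1-3\mu )^{2}$. Therefore every segment with
$D<0$ obeys
\begin{equation}
z_{f}\leq \max \left( z_{i},\tfrac{9}{4}E\right) .  \label{z94}
\end{equation}

Let $r_{i}\leq 4$. In the exceptional case of (\ref{KD}), $y_{f}<3E<3y_{i}$.
Otherwise
\begin{equation*}
D^{2}\leq K\leq u_{i}v_{i}\leq \frac{2r_{i}^{3}y_{i}z_{i}}{r_{i}-r_{+}},
\end{equation*}
and therefore
\begin{eqnarray}
y_{f}-y_{i} &\leq &|D|\left( \frac{1}{r_{+}^{2}}-\frac{1}{r_{i}^{2}}\right)
\leq \frac{r_{i}+r_{+}}{r_{+}^{2}}
\sqrt{\frac{2(r_{i}-r_{+})}{r_{i}}\,y_{i}z_{i}}  \notag \\
&\leq &5\sqrt{\tfrac{3}{2}y_{i}z_{i}}\leq 2y_{i}+5z_{i}.
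\end{eqnarray}
In both cases $y_{f}\leq 3y_{i}+5z_{i}$. With (\ref{z94}) and $E<y_{i}$, this
gives
\begin{equation}
H_{f}\leq \left( 3+\tfrac{9}{4}\lambda \right) y_{i}+(5+\lambda )z_{i}
\leq 12H_{i},
\end{equation}
so (b) holds.

\subsection{$D<0$: segments that start at $r>4$}

The initial point is outside the ergoregion, so $E>0$.

First let $y_{f}\leq 5E$. Since $5+9\lambda /4<13.4<\lambda ^{2}$,
Eq.~(\ref{z94}) gives
\begin{equation}
H_{f}\leq \max (5E+\lambda z_{i},\,\lambda ^{2}E).  \label{far}
\end{equation}

Now let $y_{f}>5E$, that is, $|D|>4r_{f}^{2}E$. By (\ref{KD}),
$P^{2}\geq \Delta D^{2}/a^{2}$ along the segment. For $r\geq 2$ we have
$\Delta /a^{2}\geq 1+r(r-2)=(r-1)^{2}$. Hence every radius $r\geq 2$ visited
by the particle satisfies
\begin{equation}
(r-2)|D|\leq r^{2}E.
\end{equation}
It follows that $r_{f}<9/4$, so the segment crosses $r=4$. At the crossing we
find
\begin{equation}
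|D|\leq 8E,\qquad K+16m^{2}\leq \frac{P(4)^{2}}{\Delta (4)}\leq 72E^{2}.
\label{K72}
\end{equation}
In particular, $y_{f}\leq 9E$.

At any turning point, Eq.~(\ref{rad}) and $\Delta \leq (r-1)^{2}$ give
\begin{equation}
r^{\prime \prime }=2rEP-\frac{(r-1)P^{2}}{\Delta }-m^{2}r\Delta
\leq rP(2E-y).
\end{equation}
Since $y>5E$ for $r\leq r_{f}$, the radius has no interior minimum in this
range. As $r_{i}>r_{f}$, we conclude that $r_{f}^{\prime }\leq 0$. Thus
$v\geq r^{2}y/(r-1)$ at the final point. Using (\ref{uv}), (\ref{K72}) and
$(r-1)/r^{3}\leq 4/27$, we obtain
\begin{equation}
z_{f}\leq \frac{72E^{2}(r_{f}-1)}{r_{f}^{3}y_{f}}\leq \frac{32E^{2}}{3y_{f}},
\qquad H_{f}\leq y_{f}+\frac{40E^{2}}{y_{f}}.
\end{equation}
The last expression is convex in $y_{f}$. Its values at $5E$ and $9E$ are
$13E$ and $121E/9$, both smaller than $\lambda ^{2}E$. So (\ref{far}) holds in
this case too.

Since $y_{i}>E$, Eq.~(\ref{far}) implies (b). For a particle from infinity,
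Eq.~(\ref{ry}) allows us to take $r_{i}$ so large that $z_{i}\leq 9E/4$. Then
(\ref{far}) gives (a).

All cases are now covered. \emph{Thus (\ref{main2}) holds for every cascade
with at most $n$ generations around any Kerr or Kerr--Newman black hole.}

\section{Scenario that saturates the bound}
\label{sharp}

We use Schnittman's idea of repeated scattering \cite{shnit}, in a form in
which the conservation laws can be solved exactly. Take the extremal Kerr
metric, $a=1$ and $\Delta =(r-1)^{2}$, and equatorial motion. At a given
point, the quantities $U=P+r^{\prime }$, $V=P-r^{\prime }$ and $D$ are linear
coordinates for the momentum. Here $K=D^{2}$, so
\begin{equation}
UV-\Delta D^{2}=\Delta m^{2}r^{2}.
\end{equation}
The momentum is future-directed and timelike precisely when $U>0$, $V>0$ and
$UV>\Delta D^{2}$.

For small $\varepsilon >0$, consider photons with $D=\beta E$, where
$\beta =1+\varepsilon ^{2}$. Their motion is allowed where
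\begin{equation}
F(r)\equiv r^{2}-\beta -\beta \sqrt{\Delta }\geq 0.
\end{equation}
Here $F=r(r-\beta )$. Such a photon comes from infinity, bounces at the simple
zero $r=\beta $, and returns to infinity. We place all collisions at
$r_{c}=1+\varepsilon $, where $P=2\varepsilon E$, and put
\begin{equation}
s_{\pm }=2\varepsilon \pm \sqrt{4\varepsilon ^{2}-\beta ^{2}\Delta (r_{c})}.
\label{spm}
\end{equation}

Let particle 1 be an outgoing photon of this family. Let particle 2 be an
ingoing photon with $D=0$; it obeys $r^{\prime }=-r^{2}E_{2}$ and falls
directly from infinity. Let product 3 be an ingoing photon of the first family
with energy $\gamma E_{1}$. Their components $(U,V,D)$ are
\begin{equation}
p_{1}=E_{1}(s_{+},s_{-},\beta ),\qquad p_{2}=(0,2r_{c}^{2}E_{2},0),\qquad
p_{3}=\gamma E_{1}(s_{-},s_{+},\beta ).
\end{equation}
Conservation of momentum assigns to the remaining product
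\begin{equation}
U_{4}=E_{1}(s_{+}-\gamma s_{-}),\quad
V_{4}=2r_{c}^{2}E_{2}+E_{1}(s_{-}-\gamma s_{+}),\quad
D_{4}=(1-\gamma )\beta E_{1}.  \label{p4}
\end{equation}

As $\varepsilon \rightarrow 0$, we have
$s_{\pm }/\varepsilon \rightarrow \lambda ^{\pm 1}$. Fix $E_{1},E_{2}>0$ and
$1<\gamma <\lambda ^{2}$. Then $U_{4}/\varepsilon $ has a positive limit,
$V_{4}\rightarrow 2E_{2}$, and $\Delta D_{4}^{2}=O(\varepsilon ^{2})$. Hence
$p_{4}$ is future-directed and timelike for small $\varepsilon $, and the
reaction is allowed. The mass of particle 4 is large, but one may replace it
by two photons with the same total momentum.

Photon 3 bounces and comes back to $r_{c}$ moving outward. There it can play
the role of particle 1. A new photon 2 can be arranged to meet it, because the
metric is invariant under shifts of $t$ and $\phi $. For given $n$, one value
of $\varepsilon $ is small enough for all $n$ steps. After the last step the
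photon escapes, so
\begin{equation}
\eta \geq \frac{\gamma ^{n}E_{1}}{E_{1}+nE_{2}},
\end{equation}
where $E_{1}$ is the energy before the first step. We may take $\gamma $
arbitrarily close to $\lambda ^{2}$ and $E_{2}/E_{1}$ arbitrarily small.
Together with (\ref{main2}), this shows that in the extremal Kerr metric
\begin{equation}
\sup \eta =(2+\sqrt{3})^{2n}.  \label{sup}
\end{equation}
The supremum is the same for cascades with $n$ generations and for sequences
of $n$ binary collisions. For example, it equals $97+56\sqrt{3}\approx 194$
for two collisions.

This scenario also explains the constant. As $\varepsilon \rightarrow 0$, the
ingoing photon has $H\rightarrow E$ and the outgoing one has
$H\rightarrow \lambda ^{2}E$. A collision only redistributes $H$. The gain
occurs in the bounce, which carries the photon from the lower barrier of
Sec.~\ref{kn} to the upper one.

\section{Triple horizon}
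\label{triple}

Equations (\ref{rad}) hold for the metric (\ref{KN}) with any function
$\Delta (r)$. Such metrics go back to G\"{u}rses and G\"{u}rsey \cite{gg}.
Take
\begin{equation}
a=1,\qquad \Delta =\frac{(r-1)^{3}}{r}.  \label{tri}
\end{equation}
This metric is asymptotically flat, with mass $3/2$. The usual substitution
$d\tilde{t}=dt+(r^{2}+1)dr/\Delta $, $d\tilde{\phi}=d\phi +dr/\Delta $ makes
it analytic across the horizon $r=1$. It satisfies all assumptions of Sec.~II,
except that $k=3$. We impose no energy condition on its source.

We repeat one step of Sec.~\ref{sharp}. Since $\sqrt{\Delta }\leq r-1$, we
have $F\geq r(r-\beta )>0$ for $r>\beta $, whereas $F(\sqrt{\beta })<0$. On
the interval $[\sqrt{\beta },\beta ]$, $\partial _{r}F=2+O(\varepsilon )$.
Thus a photon with $D=\beta E$ again comes from infinity, bounces at a simple
turning point below $r_{c}$, and escapes.

Equations (\ref{spm})--(\ref{p4}) are unchanged, but now
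\begin{equation}
s_{+}/\varepsilon \rightarrow 4,\qquad s_{-}/\varepsilon \rightarrow 0.
\end{equation}
For \emph{any} fixed $\gamma >1$, we obtain
$U_{4}/\varepsilon \rightarrow 4E_{1}$, $V_{4}\rightarrow 2E_{2}$ and
$\Delta D_{4}^{2}=O(\varepsilon ^{3})$. The reaction is therefore allowed for
small $\varepsilon $, and photon 3 escapes with the energy $\gamma E_{1}$.

Both initial particles are photons from infinity. Their energies are fixed,
and their angular momenta $L_{1}=(1+\beta )E_{1}$ and $L_{2}=E_{2}$ are
bounded. \emph{Thus the super-Penrose process occurs in the metric
(\ref{tri}) in a single collision.}

At the collision point, the outgoing photon has
$X\sim \varepsilon \sim N^{2/3}$. This is a fractional scaling of the kind
that Ref.~\cite{zas} found impossible to prepare near a double horizon. Near
the triple horizon it arises from free motion alone.

\section{Conclusion}

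The no-go results of Refs.~\cite{epl1,zas} extend to all cascades of neutral
test particles with a fixed number of generations. For a simple or double
horizon, the efficiency is at most $C^{n}$, whatever the positions of the
reactions, the inclinations of the orbits and the number of participants. For
a triple horizon this can fail already at $n=1$.

In the Kerr--Newman family, the best bound valid for all spins and charges is
$(2+\sqrt{3})^{2n}$, and it is the exact supremum for the extremal Kerr black
hole. In particular, an efficiency $\eta >1$ requires a chain of at least
$\ln \eta /\ln (7+4\sqrt{3})$ successive reactions. For a given Kerr spin in
the range $1/\sqrt{2}<a/M<1$ our bound applies, but we have not determined the
exact supremum there.

\begin{thebibliography}{99}
\bibitem{ban} M. Ba\~{n}ados, J. Silk and S. M. West, Phys. Rev. Lett.
\textbf{103}, 111102 (2009) [arXiv:0909.0169].

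\bibitem{p} M. Bejger, T. Piran, M. Abramowicz and F. H\aa kanson, Phys. Rev.
Lett. \textbf{109}, 121101 (2012) [arXiv:1205.4350].

\bibitem{j} T. Harada, H. Nemoto and U. Miyamoto, Phys. Rev. D \textbf{86},
024027 (2012); Erratum, \textbf{86}, 069902 (2012) [arXiv:1205.7088].

\bibitem{z} O. B. Zaslavskii, Phys. Rev. D \textbf{86}, 084030 (2012)
[arXiv:1205.4410].

\bibitem{shnit} J. D. Schnittman, Phys. Rev. Lett. \textbf{113}, 261102
(2014) [arXiv:1410.6446].

\bibitem{pir152} E. Leiderschneider and T. Piran, Phys. Rev. D \textbf{93},
043015 (2016) [arXiv:1510.06764].

\bibitem{pn} K. Ogasawara, T. Harada and U. Miyamoto, Phys. Rev. D
\textbf{93}, 044054 (2016) [arXiv:1511.00110].

\bibitem{hom} T. Harada, K. Ogasawara and U. Miyamoto, Phys. Rev. D
\textbf{94}, 024038 (2016) [arXiv:1606.08107].

\bibitem{max} O. B. Zaslavskii, Phys. Rev. D \textbf{94}, 064048 (2016)
[arXiv:1607.00651].

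\bibitem{rev} J. D. Schnittman, Gen. Relativ. Gravit. \textbf{50}, 77 (2018)
[arXiv:1910.02800].

\bibitem{card} E. Berti, R. Brito and V. Cardoso, Phys. Rev. Lett.
\textbf{114}, 251103 (2015) [arXiv:1410.8534].

\bibitem{pir15} E. Leiderschneider and T. Piran, arXiv:1501.01984.

\bibitem{epl1} O. B. Zaslavskii, Europhys. Lett. \textbf{111}, 50004 (2015)
[arXiv:1506.06527].

\bibitem{zas} O. B. Zaslavskii, \emph{Is the super-Penrose process possible
near black holes?}, arXiv:1511.07501.

\bibitem{cws} H.-K. Chen, P.-P. Wang and C.-G. Shao, \emph{A global spin
threshold for the collisional Penrose process in Kerr spacetime},
arXiv:2612.41968.

\bibitem{dirty} I. V. Tanatarov and O. B. Zaslavskii, Phys. Rev. D
\textbf{86}, 044019 (2012) [arXiv:1206.2580].

\bibitem{dr} M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math.
\textbf{62}, 859 (2009).

\bibitem{mino} Y. Mino, Phys. Rev. D \textbf{67}, 084027 (2003).

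\bibitem{carter} B. Carter, Phys. Rev. \textbf{174}, 1559 (1968).

\bibitem{gg} M. G\"{u}rses and F. G\"{u}rsey, J. Math. Phys. \textbf{16}, 2385
(1975).
\end{thebibliography}

\end{document}
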